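# A SHORT PROOF OF THE VALIDITY OF THE EXPECTED EULER CHARACTERISTIC HEURISTIC

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Taylor, Takemura and Adler on the accuracy of the expected Euler characteristic approximation for smooth Gaussian processes of unit variance, with the same exponent. The error is confined to a large deviation of one Gaussian field indexed by pairs of points. Its size on that event is controlled by averaging over linear perturbations of the sample path. We use neither a Kac–Rice formula nor stratified Morse theory, and the parameter set need not be stratified.

**1. Introduction.** Let $f$ be the restriction to a compact set $M$ of a $C^2$ Gaussian process $\widehat f$ of unit variance on a manifold $\widehat M$, and let $A_u(f)=\{x\in M: f(x)\ge u\}$. This paper concerns the error

$$
\mathrm{Diff}_{f,M}(u)=\mathrm E\,\chi(A_u(f))-\mathrm P\Big(\sup_M f\ge u\Big), \tag{1}
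$$

where $\chi$ is the Euler characteristic. For centered processes the first term is known in closed form [1], which makes it a useful substitute for the second.

For processes with a finite Karhunen–Loève expansion, (1) can be bounded by the tube method of Sun [13], as Takemura and Kuriki [14] showed. Piterbarg [11] treated nearly isotropic fields by double sums. The general result is Theorem 4.3 of Taylor, Takemura and Adler [15]: if $M$ is piecewise smooth and locally convex, then

$$
\liminf_{u\to\infty}-u^{-2}\log|\mathrm{Diff}_{f,M}(u)|\ \ge\ \frac12\Big(1+\frac1{\sigma_c^2(f)}\Big). \tag{2}
$$

Here the critical variance $\sigma_c^2(f)$ is the supremum of the variances of auxiliary variables $f^x(y)$, recalled in (4) below.

The proof in [15], and its book version [1, Theorem 14.3.3], writes both terms of (1) as sums of Kac–Rice integrals over the strata of $M$. The first term needs a Morse theorem for piecewise smooth spaces. The second needs uniqueness of the maximizer and a weight involving $\sup_y f^x(y)$, whose continuity in $x$ is obtained by blowing up the diagonal. Azaïs and Wschebor [4, 5] gave a more elementary treatment of a closely related bound, in which the boundary contributes a separate term to the exponent. It also rests on a weighted Rice formula on each stratum and on estimates of conditional Hessians. The recent work [2, 3], on manifolds without boundary, likewise uses weighted Kac–Rice formulas.

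Our proof of (2), given as Theorem 4.2, has two steps. First, generically the Euler characteristic differs from the indicator of $\{\sup_M f\ge u\}$ only if there are two critical points above $u$. In that case, for any $s>\sigma_c^2(f)$,

$$
Z(f)=\sup_{x\ne y}\frac{s f(x)+f^x(y)}{1+s}\ \ge\ u .
$$

The field under the supremum is bounded and has variance at most $s/(1+s)$. So one application of the Borell–Tsirelson inequality gives the exponent in (2).

Second, we must control the size of $\chi(A_u(f))$ on this rare event. For $C^2$ paths we have no high moments of $\chi$ to use in Hölder's inequality. However, in suitable coordinates, adding a small linear function to $f$ changes its law by a harmless density and changes $Z$ by a bounded amount. The *average* of $|\chi|$ over these perturbations is at most a polynomial in the $C^2$ norm of $f$, and so has all moments. The result is

$$
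|\mathrm{Diff}_{f,M}(u)|\le C\,\mathrm E\Big(e^{|\xi|}(1+\|f\|)^n\,\mathbb 1_{\{Z(f)\ge u-b\}}\Big),
$$

where $\xi$ is a standard Gaussian vector in $\mathbb R^n$ and $b,C,n$ do not depend on $u$.

Several ingredients are borrowed. The variables $f^x(y)$, and their use in detecting a critical point that is not the maximizer, come from [15]. Applying Borell's inequality to a field indexed by pairs is standard in the double-sum method [11]. Inequality (8) below is Federer's condition of positive reach [8], and the estimate in Lemma 3.1 follows his treatment of the nearest point map. The smoothing used there is the Moreau envelope, whose regularity is well known [12]. Morse theory on sets of positive reach is due to Fu [9]. Counting critical points on average by the area formula is classical, and underlies the Kac–Rice formula itself; see [6] for a recent nonsmooth instance. None of these results is assumed here. What we believe to be new is the combination of the field $Z$ with the averaging step.

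Section 2 gives the assumptions and places $M$ in a Euclidean ball. Section 3 is deterministic and proves the averaged bound. Section 4 proves (2), and Section 5 contains two examples.

**2. Gaussian processes on locally convex sets.** Beyond elementary calculus and probability, we use three textbook facts.

(T1) *The Borell–Tsirelson inequality* [1, Theorem 2.1.1]. Let $X$ be a Gaussian element of a separable Banach space. Let $Z$ be the supremum of a norm-bounded family of linear functionals $\ell$ with $\mathrm{Var}\,\ell(X)\le\tau^2$. Then there is $m<\infty$ such that $\mathrm P(Z(X)\ge m+t)\le e^{-t^2/2\tau^2}$ for all $t>0$. In particular, $\|X\|$ has all moments.

(T2) *Lipschitz calculus* [7, Chapter 3]. A locally Lipschitz function on an open set $\Omega\subset\mathbb R^n$ is differentiable almost everywhere, and its gradient vanishes almost everywhere on each level set. If $G:\Omega\to\mathbb R^n$ is Lipschitz and $E\subset\Omega$ is measurable, then

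$$
\int_{\mathbb R^n}\#(E\cap G^{-1}(a))\,da=\int_E|\det DG|.
$$

(T3) *The Poincaré–Hopf theorem* [10, Section 6]. Let $\psi$ be $C^1$ on an open subset of $\mathbb R^n$, with $\{\psi\ge u\}$ compact and $\nabla\psi\ne0$ on $\{\psi=u\}$. Then $\chi(\{\psi\ge u\})$ is the degree of $-\nabla\psi$ on $\{\psi>u\}$ with respect to $0$. A zero at which $-\nabla\psi$ has an invertible derivative $J$ is isolated and contributes $\operatorname{sign}\det J$ to the degree. (The theorem is usually stated for smooth $\psi$. Mollifying changes neither side.)

For a tangent vector $w\in T_x\widehat M$, we write $w\widehat f$ for the derivative of $\widehat f$ along $w$. We also write $\rho(x,y)=\mathrm{Cov}(\widehat f(x),\widehat f(y))$, or just $\rho$.

ASSUMPTION 2.1. The process $\widehat f$ is Gaussian, with unit variance and almost surely $C^2$ paths, on a $C^3$ manifold $\widehat M$. The set $M\subset\widehat M$ is compact, and $f=\widehat f_{|M}$. Moreover:

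(a) $\widehat g_x(w,w')=\mathrm{Cov}(w\widehat f,w'\widehat f)$ is positive definite for each $x$, and $\rho(x,y)<1$ for $x\ne y$;

(b) every point of $M$ lies in a $C^2$ chart of $\widehat M$ in which $M$ is convex.

These conditions follow from those of [15]. Part (a) says that the induced metric is Riemannian, and repeats the condition on $\rho$ in Assumption 2.1 there. Part (b) holds because condition (7) of [15], used there as a $C^2$ change of coordinates, identifies $M$ locally with its support cone, which is assumed convex. We do not need strata or any nondegeneracy of second derivatives, and the mean need not vanish. We exclude the trivial case in which $M$ has fewer than two points.

2.1. *The critical variance.* For $x\in M$, let $S_x\subset T_x\widehat M$ be the closed convex cone generated by the initial velocities of $C^1$ curves that start at $x$ and remain in $M$. For $y\in M\setminus\{x\}$, define $F\in T_x\widehat M$ by $\widehat g_x(F,w)=\mathrm{Cov}(f(y),w\widehat f)$. Constant variance gives $\mathrm{Cov}(f(x),w\widehat f)=0$, and hence

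$$
\mathrm{Var}\big(f(y)-\rho f(x)-w\widehat f\big)=1-\rho^2-2\widehat g_x(F,w)+\widehat g_x(w,w). \tag{3}
$$

Let $v=v(x,y)$ minimize (3) over $w\in S_x$, so that $v$ is the $\widehat g_x$-projection of $F$ onto $S_x$. Set

$$
f^x(y)=\frac{f(y)-\rho f(x)-v\widehat f}{1-\rho},\qquad
\sigma_c^2(f)=\sup_{x,y\in M,\ x\ne y}\mathrm{Var}\,f^x(y). \tag{4}
$$

A vector is the sum of its projections onto a closed convex cone and onto the polar cone. Thus $v$ is $F$ minus its projection onto the normal cone, and (4) agrees with (27), (33) and (34) of [15]. Note that $\mathrm{Cov}(f(x),f^x(y))=0$. We abbreviate $\sigma=\sigma_c(f)$.

LEMMA 2.2. *Under Assumption 2.1, $\sigma<\infty$.*

PROOF. Write $\mathrm{sd}$ for standard deviation. By the choice of $v$, for every $w\in S_x$,

$$
\mathrm{sd}\,f^x(y)\le 1+\frac{\mathrm{sd}\big(f(y)-f(x)-w\widehat f\big)}{1-\rho}.
$$

For $x,y$ in a small ball of a chart as in (b), take $w=y-x\in S_x$. The numerator is $O(|w|^2)$, by Taylor's formula and (T1). By (a), $2(1-\rho)=\mathrm{Var}(f(y)-f(x))$ is at least a positive multiple of $|w|^2$. Finitely many such balls account for a neighborhood of the diagonal in $M\times M$. Outside it, $1-\rho$ is bounded away from zero, and we take $w=0$. $\square$

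2.2. *Euclidean coordinates.* We choose coordinates in which linear perturbations of $f$ amount to shifting finitely many Gaussian variables.

LEMMA 2.3. *There is a standard Gaussian vector $\xi\in\mathbb R^n$, jointly Gaussian with $\widehat f$, such that $x\mapsto\mathrm{Cov}(\widehat f(x),\xi)$ is a $C^2$ embedding of a neighborhood of $M$ and does not vanish on $M$.*

PROOF. Let $\xi_1,\xi_2,\dots$ be an orthonormal basis of the closed span of the variables $\widehat f(x)-\mathrm E\widehat f(x)$. Put $\iota_n(x)=(\mathrm{Cov}(\widehat f(x),\xi_j))_{j\le n}$, which is $C^2$ by (T1) and dominated convergence. Consider the conditions

$$
\iota_n(x)\ne0,\qquad d\iota_n(x)\text{ is injective},\qquad \iota_n(x)\ne\iota_n(y).
$$

Each is open and persists as $n$ grows. By unit variance and (a), each holds for large $n$ at a given point, or pair of distinct points.

By compactness, the first two hold throughout $M$ for some $n$. The third then holds for distinct points near the diagonal of $M\times M$. By compactness again, it holds for all distinct pairs once $n$ is increased. An immersion that is injective on a compact set embeds a neighborhood of that set. $\square$

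We identify this neighborhood with its image, so that $\mathrm{Cov}(\widehat f(x),\xi)=x$ and $\mathrm{Cov}(w\widehat f,\xi)=w$. Bessel's inequality, $|\mathrm{Cov}(Y,\xi)|^2\le\mathrm{Var}\,Y$, shows that $M\subset B\setminus\{0\}$, where $B$ is the closed unit ball of $\mathbb R^n$. For $h\in C^2(B)$, let $\|h\|$ be the largest of the suprema of $|h|$, $|\nabla h|$ and the operator norm of $\nabla^2h$.

The process $\widehat f-\langle\xi,\cdot\rangle$ is uncorrelated with $\xi$, and hence independent of it. Using a fixed partition of unity, extend it linearly from a neighborhood of $M$ in $\widehat M$ to a Gaussian element $r$ of $C^2(B)$. From now on $f$ denotes the resulting extension of our process:

$$
f=r+\langle\xi,\cdot\rangle\in C^2(B),\qquad r\text{ independent of }\xi. \tag{5}
$$

Bessel's inequality, applied to $f(y)-f(x)$ and to $f^x(y)$, gives

$$
|y-x|^2\le2(1-\rho),\qquad |y-x-v|\le(1+\sigma)(1-\rho). \tag{6}
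$$

For the second bound we used $|y-\rho x-v|\le\sigma(1-\rho)$ and $|x|\le1$. In the other direction, $2(1-\rho)\le \mathrm E\|f\|^2\,|y-x|^2$. So there is a constant $\kappa\ge1$ with

$$
|y-x-v|\le\kappa|y-x|^2. \tag{7}
$$

Let $N_x=\{\nu\in\mathbb R^n:\langle\nu,w\rangle\le0\text{ for all }w\in S_x\}$. Since $v\in S_x$, (7) implies

$$
\langle\nu,y-x\rangle\le\kappa|\nu|\,|y-x|^2\qquad(x,y\in M,\ \nu\in N_x). \tag{8}
$$

We call $x\in M$ a *critical point* of $h\in C^2(B)$, and $h(x)$ a *critical value*, if $\nabla h(x)\in N_x$. These are the extended outward critical points of [15]. Every maximizer of $h$ over $M$ is one. We write $A_u(h)=\{x\in M:h(x)\ge u\}$, and $\mathrm{Crit}_u(h)$ for the set of critical points in $A_u(h)$.

**3. Bounding the error for deterministic functions.** This section uses only (8) and the fact that $M$ is a compact subset of $B\setminus\{0\}$.

3.1. *The envelope of $h$.* We replace $h$ by a function on an open subset of $\mathbb R^n$, so that the boundary and corners of $M$ play no further role. Given $h\in C^2(B)$, $L\ge\max(1,\|h\|)$ and $\lambda\ge50\kappa^2L$, define

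$$
\psi(z)=\max_{x\in M}\Big\{h(x)-\frac\lambda2|z-x|^2\Big\},\qquad \Omega=\{z\in\mathbb R^n:\psi(z)>0\}.
$$

The function $\psi$ is continuous, and $\psi\ge h$ on $M$.

LEMMA 3.1. *The open set $\Omega$ lies in $2B$, and the following hold.*

(i) *For $z\in\Omega$ the maximum is attained at a single point $p(z)$. The map $p$ is $2$-Lipschitz, and $\nabla\psi(z)=\lambda(p(z)-z)$.*

(ii) *The zeros of $\nabla\psi$ in $\Omega$ are exactly the critical points of $h$ at which $h>0$. At these points $\psi=h$.*

(iii) *For $u>0$, the compact set $\{\psi\ge u\}$ is homotopy equivalent to $A_u(h)$.*

PROOF. Call $(z,x)\in\mathbb R^n\times M$ *stationary* if

$$
|z-x|\le\frac1{5\kappa}\qquad\text{and}\qquad \nu:=\nabla h(x)+\lambda(z-x)\in N_x .
$$

If $z\in\Omega$ and $x$ attains the maximum, then $\frac\lambda2|z-x|^2<L$, and so $(z,x)$ is stationary. In particular $\Omega\subset2B$.

For two stationary pairs, we have $|\nu|,|\nu'|\le L+\lambda/(5\kappa)$. Applying (8) at both $x$ and $x'$ gives

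$$
(\lambda-L)|x-x'|^2-\lambda|z-z'|\,|x-x'|\le\langle\nu-\nu',x'-x\rangle\le\Big(2\kappa L+\frac{2\lambda}5\Big)|x-x'|^2 .
$$

Since $L+2\kappa L\le\lambda/10$, it follows that

$$
|x-x'|\le2|z-z'|. \tag{9}
$$

So $p$ is well defined and $2$-Lipschitz. The function $\Psi(z)=\psi(z)+\frac\lambda2|z|^2$ is a maximum of affine functions with slopes $\lambda x$, whence

$$
\lambda\langle p(z),z'-z\rangle\le\Psi(z')-\Psi(z)\le\lambda\langle p(z'),z'-z\rangle .
$$

Therefore $\nabla\Psi=\lambda p$, which proves (i).

If $\nabla\psi(z)=0$, then $z=p(z)$. So $\psi(z)=h(z)$, and stationarity says that $z$ is critical. Conversely, if $x$ is critical and $h(x)>0$, then $x\in\Omega$ and $(x,x)$ is stationary. Thus $p(x)=x$ by (9). This proves (ii).

For (iii), put $A=A_u(h)$ and $D=\{\psi\ge u\}$. Then $A\subset D$ and $p(D)\subset A$. The segment from $z\in D$ to $p(z)$ stays in $D$, so $p:D\to D$ is homotopic to the identity.

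For $0<t\le1$, let $p_t:A\to A$ be the map $p$ formed with $\lambda/t$ in place of $\lambda$. As the unique maximizer of a continuous function on a compact set, $p_t(x)$ is continuous in $(t,x)$. Also $|p_t(x)-x|^2\le2Lt/\lambda$, which tends to $0$ with $t$. So $p:A\to A$ is homotopic to the identity as well. $\square$

If $u>0$ is not a critical value of $h$, Lemma 3.1 and (T3) give

$$
\chi(A_u(h))=\deg\big(-\nabla\psi,\{\psi>u\},0\big). \tag{10}
$$

In this case set

$$
\Delta_u(h)=\big|\chi(A_u(h))-\mathbb 1_{\{A_u(h)\ne\varnothing\}}\big|,
$$

and set $\Delta_u(h)=\infty$ if $u$ is a critical value.

The function $\Delta_u$ is Borel on $C^2(B)$. Indeed, with $\lambda$ fixed, a small change of $h$ changes $\psi$ uniformly little. By uniqueness of the maximizer, it also changes $\nabla\psi$ uniformly little on $\{\psi\ge u/2\}$. So the set $\{\Delta_u<\infty\}$ is open, and by (10) $\Delta_u$ is locally constant on it.

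3.2. *Averaging over linear perturbations.* For $a\in B$ put $h_a=h+\langle a,\cdot\rangle$, and note that $\|h_a-h\|\le1$.

PROPOSITION 3.2. *Let $h\in C^2(B)$ and $u\ge2$. For almost every $a\in B$,*

$$
\Delta_u(h_a)\le\big(\#\mathrm{Crit}_u(h_a)-1\big)^+ . \tag{11}
$$

*Furthermore, with $C=(300\kappa^2)^n$,*

$$
\frac1{\mathrm{vol}\,B}\int_B\Delta_u(h_a)\,da\le C(1+\|h\|)^n . \tag{12}
$$

PROOF. Take $L=1+\|h\|$ and $\lambda=50\kappa^2L$, so that Lemma 3.1 applies to every $h_a$. Let $\psi_a$ be the envelope of $h_a$, and keep the notation $\psi,\Omega,p$ for $a=0$. Expanding the square gives

$$
\psi_a(z-a/\lambda)=\psi(z)+\langle a,z\rangle-|a|^2/(2\lambda). \tag{13}
$$

On $\Omega$, define

$$
G(z)=-\nabla\psi(z)=\lambda(z-p(z)),\qquad c(z)=\psi(z)+\langle G(z),z\rangle-|G(z)|^2/(2\lambda).
$$

The map $G$ is $3\lambda$-Lipschitz, and $c$ is locally Lipschitz.

Let $x\in\mathrm{Crit}_u(h_a)$ and $z=x+a/\lambda$. Then $\psi(z)\ge h(x)-|a|^2/(2\lambda)>0$, because $h(x)\ge u-1\ge1$. So $z\in\Omega$, and (13) and Lemma 3.1(ii) show that

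$$
-\nabla\psi_a=G(\cdot+a/\lambda)-a\ \text{ near }x,\qquad G(z)=a,\qquad c(z)=h_a(x). \tag{14}
$$

Let $E$ be the set of points of $\Omega$ at which $DG$ does not exist, or is singular, or $c=u$. Wherever $DG$ exists,

$$
\nabla c=(DG)^{\mathsf T}(z-G/\lambda)=(DG)^{\mathsf T}p(z),
$$

and $p(z)\ne0$. Since $\nabla c=0$ almost everywhere on $\{c=u\}$, we have $\det DG=0$ almost everywhere on $E$. By (T2), $G(E)$ is a null set.

Fix $a\in B\setminus G(E)$. By (14), $u$ is not a critical value of $h_a$, and $-\nabla\psi_a$ has an invertible derivative $J$ at every point of $\mathrm{Crit}_u(h_a)$. These points are therefore isolated, and finite in number by compactness. By (10), $\chi(A_u(h_a))$ is a sum of signs, one for each point.

If $A_u(h_a)$ is not empty, one of the points maximizes $h_a$ over $M$, and so maximizes $\psi_a$. There $\langle Jw,w\rangle\ge0$ for all $w$. Thus $J$ has no negative eigenvalue, and the sign is $+1$. This proves (11).

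Finally, $\#\mathrm{Crit}_u(h_a)\le\#G^{-1}(a)$ by (14), and (T2) gives

$$
\int_B\#G^{-1}(a)\,da\le\int_\Omega|\det DG|\le(3\lambda)^n\,2^n\,\mathrm{vol}\,B .
$$

Together with (11), this is (12). $\square$

**4. The rate of decay for Gaussian fields.** For $h\in C^2(B)$ and distinct $x,y\in M$, put

$$
h^x(y)=h(x)+\frac{h(y)-h(x)-\langle\nabla h(x),v(x,y)\rangle}{1-\rho(x,y)}. \tag{15}
$$

For $h=f$ this is the variable in (4). Fix $s>\sigma^2$, and define

$$
\ell_{x,y}(h)=\frac{s\,h(x)+h^x(y)}{1+s},\qquad Z(h)=\sup_{x\ne y}\ell_{x,y}(h),\qquad b=3+\sigma .
$$

LEMMA 4.1. *The linear functionals $\ell_{x,y}$ satisfy*

$$
|\ell_{x,y}(h)|\le b\|h\|,\qquad \mathrm{Var}\,\ell_{x,y}(f)\le\frac s{1+s}.
$$

*If $\#\mathrm{Crit}_u(h)\ge2$, then $Z(h)\ge u$.*

PROOF. By Taylor's formula and (6), the numerator in (15) has absolute value at most

$$
\|h\|\big(\tfrac12|y-x|^2+|y-x-v|\big)\le(2+\sigma)(1-\rho)\|h\|.
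$$

This gives the first bound. Since $f(x)$ and $f^x(y)$ are uncorrelated,

$$
\mathrm{Var}\,\ell_{x,y}(f)\le\frac{s^2+\sigma^2}{(1+s)^2}\le\frac s{1+s}.
$$

Given two points of $\mathrm{Crit}_u(h)$, label them so that $h(y)\ge h(x)$. Since $\langle\nabla h(x),v\rangle\le0$, (15) gives $h^x(y)\ge h(x)\ge u$. Hence $\ell_{x,y}(h)\ge u$. $\square$

The main result now follows in a few lines.

THEOREM 4.2. *Under Assumption 2.1,*

$$
\liminf_{u\to\infty}-u^{-2}\log\mathrm E\Big|\chi(A_u(f))-\mathbb 1_{\{\sup_Mf\ge u\}}\Big|\ \ge\ \frac12\Big(1+\frac1{\sigma_c^2(f)}\Big),
$$

*where the right-hand side is $\infty$ if $\sigma_c(f)=0$. In particular, (2) holds.*

PROOF. Let $u\ge2$. By (5), replacing $f$ by $f_a$ amounts to replacing $\xi$ by $\xi+a$. A change of variable in the density of $\xi$ gives, for every $a\in B$,

$$
\mathrm E\,\Delta_u(f)=\mathrm E\Big(\Delta_u(f_a)\,e^{-\langle a,\xi\rangle-|a|^2/2}\Big)\le\mathrm E\big(\Delta_u(f_a)\,e^{|\xi|}\big).
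$$

Average over $a\in B$ and exchange the integrals. On the event $\{Z(f)<u-b\}$, Lemma 4.1 gives $Z(f_a)<u$ for all $a\in B$. There each $\mathrm{Crit}_u(f_a)$ has at most one point, and the average of $\Delta_u(f_a)$ vanishes by (11). On the complementary event we use (12). Thus

$$
\mathrm E\,\Delta_u(f)\le C\,\mathrm E\Big(e^{|\xi|}(1+\|f\|)^n\,\mathbb 1_{\{Z(f)\ge u-b\}}\Big). \tag{16}
$$

The variable $e^{|\xi|}(1+\|f\|)^n$ has all moments. In particular (16) is finite, so almost surely $u$ is not a critical value of $f$, and $\mathrm E\,\Delta_u(f)$ is the expectation in the statement.

By Hölder's inequality, (T1) and Lemma 4.1, for every $\theta\in(0,1)$ and all large $u$,

$$
\mathrm E\,\Delta_u(f)\le C_\theta\,\mathrm P\big(Z(f)\ge u-b\big)^\theta\le C_\theta\exp\Big(-\frac\theta2\Big(1+\frac1s\Big)(u-b-m)^2\Big),
$$

where $C_\theta$ and $m$ do not depend on $u$. The lower limit is therefore at least $\frac\theta2(1+1/s)$. Let $\theta\uparrow1$ and $s\downarrow\sigma^2$. $\square$

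Assumption 2.1(b) was used only in Lemma 2.2. The theorem therefore holds for every compact $M$ whose critical variance is finite. On the other hand, the method does not recover the exact integral formula for the error in [15], or the non-Gaussian bound of Theorem 3.3 there. Nor does it decide when (2) is an equality.

**5. Examples.** The first example shows that the constant cannot be improved in general. The second shows what is gained by not using strata.

5.1. *Two points.* Let $M=\{x,y\}$, with $f$ centered and $|\rho|<1$. Both cones $S_x,S_y$ are trivial, so $\sigma_c^2(f)=(1+\rho)/(1-\rho)$. The error is

$$
\mathrm P\big(f(x)\ge u,\ f(y)\ge u\big)=\exp\Big(-\frac{u^2}{1+\rho}+o(u^2)\Big).
$$

Since $1/(1+\rho)=\frac12(1+1/\sigma_c^2(f))$, equality holds in (2).

5.2. *Convex parameter sets.* Every compact convex subset of $\widehat M=\mathbb R^d$ satisfies Assumption 2.1(b) in the identity chart, however irregular its boundary. Theorem 4.2 therefore applies, with $\sigma_c^2(f)<\infty$, to sets that are not piecewise smooth, such as the convex hull of a Cantor subset of a circle.
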